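\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\Oc{\mathcal O}
\def\Fc{\mathcal F}
\def\Ft{\widetilde F}
\def\ad{\operatorname{ad}}
\def\id{\operatorname{id}}
\def\la{\triangleright}
\def\ra{\triangleleft}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[Quantum groups and inner derivations]{Quantum groups, double Bruhat cells, and inner derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schrader and Shapiro that the $\ad$-integrable part of $U_q(\g)$, extended over its center, embeds into $\Oc_q[G^{w_0}/H]\otimes T$, and that the embedding extends to all of $U_q(\g)$ on the big double Bruhat cell. The homomorphism comes from the fact that the Chevalley generators act on this cell by inner skew derivations. Its injectivity follows from a Weyl group symmetry and Cramer's rule.
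\end{abstract}

\maketitle

\section*{Introduction}

Quantum coordinate rings of double Bruhat cells carry explicit systems of $q$-commuting coordinates~\cite{BZ05}, so an algebra embedded into one of them acquires a quantum torus realization. Schrader and Shapiro~\cite{SS15} found such an embedding for the quantum group $U=U_q(\g)$ of any complex simple Lie algebra. Let $Z$ be the center of $U$, let $F_l(U)$ be its $\ad$-integrable part, and let $T$ be the group algebra of the weight lattice. Their main theorem provides an algebra embedding
$$
F_l(U)\otimes_Z T\longrightarrow \Oc_q[G^{w_0}/H]\otimes T,
$$
where $G^{w_0}/H$ is the reduced big Bruhat cell. It extends to $U$ once one passes to the double Bruhat cell $G^{w_0,w_0}/H$ and adjoins some square roots.

In~\cite{SS15} the homomorphism is derived from a quantum Hamiltonian reduction. It passes through two twisted products on $\Oc_q[G]$ and a Heisenberg double, and reaches its target by way of the coproduct formula for the longest element of the quantum Weyl group. Injectivity is deduced from the quantum Duflo theorem and Nakayama's lemma. Cluster realizations of $U$ were later obtained in type $A$ in~\cite{SS19}, and in all types by means of positive representations~\cite{Ip18} and of moduli of local systems~\cite{GS19}; see also~\cite{She22}. These works concern $U$ itself in cluster coordinates, and we know of no other proof of the statement about $F_l(U)\otimes_Z T$.

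The proof given here uses none of these tools, and takes place in $\Oc_q[G]$ with its usual product. The two corner entries of each fundamental representation $q$-commute with every homogeneous element of $\Oc_q[G]$. Differentiating these relations shows that three families of Chevalley generators act as $q$-commutators with ratios of minors. Each defining relation of $U$ then reduces to a statement about extremal vectors, the same in every Dynkin type. For the same reason the adjoint action of $U$ creates no poles on the big Bruhat cell, which locates the image of $F_l(U)$. Finally, the kernel of the resulting map on $U\otimes T$ annihilates all Verma modules. The elements with this property form an ideal stable under the Weyl group, and Cramer's rule shows that it vanishes in $U\otimes_Z T$. We thus obtain injectivity on all of $U\otimes_Z T$ at once.

The facts quoted without proof are collected in Section~\ref{sect-prelim}. Beyond the basic structure theory of $U$ and $\Oc_q[G]$, they are the Harish-Chandra isomorphism and the Joseph--Letzter description of $F_l(U)$, both also quoted in~\cite{SS15}, and the classical freeness of $T$ over its Weyl group invariants.

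Several ingredients have earlier sources. The formulas for the images of the generators are those of~\cite{SS15}, although no result of that paper enters the proof. Two of our three families of inner derivations, and the $q$-boson relations between them, are due to Saito~\cite[Sections 3.4 and 3.6]{Sai16}, following Kuniba, Okado and Yamada~\cite{KOY13}; see also~\cite{Tan17}. These authors apply them to the module of Soibelman~\cite{Soi91}, which we use as well. The third family is what turns the $q$-boson algebra into $U$. Lemma~\ref{lem-det} is a case of the determinantal identities of~\cite[Section 3]{GLS13}. Extension of an enveloping algebra over its center goes back to Gelfand and Kirillov~\cite{GK69}, and appears for quantum groups in~\cite{IM94}. Our injectivity argument combines the usual proof of the Weyl group invariance of the Harish-Chandra map with Galois descent.

Section~\ref{sect-prelim} fixes notation. Section~\ref{sect-inner} treats the inner derivations, and Section~\ref{sect-hom} constructs the homomorphism. Section~\ref{sect-verma} relates it to Verma modules. The theorem is stated and proved in Section~\ref{sect-main}, and Section~\ref{sect-ex} works out the case $\g=\mathfrak{sl}_2$.

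\section{Preliminaries on quantum groups}
\label{sect-prelim}

\subsection{Conventions}

Let $\g$ be a complex simple Lie algebra of rank $r$, and $G$ the simply connected group. We use the standard notation $\alpha_i$, $\omega_i$, $\rho$, $P\supset P^+$, $Q\supset Q^+$, and write $s_i$, $w_0$ for the simple reflections and the longest element of the Weyl group $W$. Put $\lambda^*=-w_0\lambda$ and $\alpha_{i^*}=\alpha_i^*$. The invariant form satisfies $(\alpha,\alpha)=2$ for short roots, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The ground field is $k=\C(q^{1/N})$, with $N$ such that $q^{(\lambda,\mu)/2}\in k$ for $\lambda,\mu\in P$. Finite-dimensional modules are of type~I.

We write $x\doteq y$ if $x\in k^\times y$. For commuting elements $y_1,\dots,y_r$ we set $y^\lambda=\prod_i y_i^{\langle\lambda,\alpha_i^\vee\rangle}$ whenever this makes sense. In an algebra graded by $P$ we put
$$
[y,x]_i=yx-q^{(\alpha_i,\mu)}xy\qquad\text{for $x$ of weight $\mu$},
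$$
and extend linearly in $x$. A family $(y_i)$ of weights $(\alpha_i)$, or of weights $(-\alpha_i)$, is a \emph{Serre family} if
$$
\bigl([y_i,\,\cdot\,]_i\bigr)^{n_{ij}}(y_j)=0\qquad\text{for } i\ne j,\quad\text{where } n_{ij}=1-\langle\alpha_j,\alpha_i^\vee\rangle .
$$

\subsection{Quantized enveloping algebras}

Let $U$ be the simply connected quantum group, with generators $E_i$, $F_i$, $K^\lambda$ for $\lambda\in P$, and $K_i=K^{\alpha_i}$. As in~\cite{Jan96}, the $K^\lambda$ are grouplike and
$$
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
$$
Let $U^+$ and $U^-$ be generated by the $E_i$ and by the $F_i$, and set $\Ft_i=K_iF_i$. Then $\Delta(\Ft_i)=\Ft_i\otimes1+K_i\otimes\Ft_i$, and the left adjoint action is given by
$$
\ad(E_i)=[E_i,\,\cdot\,]_i,\qquad \ad(\Ft_i)=[\Ft_i,\,\cdot\,]_i .
$$
The defining relations of $U$ say that $(E_i)$ and $(\Ft_i)$ are Serre families \cite[4.18]{Jan96}, that $K^0=1$ and $K^\lambda K^\mu=K^{\lambda+\mu}$, and that
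\begin{gather}
K^\lambda E_i=q^{(\lambda,\alpha_i)}E_iK^\lambda,\qquad K^\lambda \Ft_i=q^{-(\lambda,\alpha_i)}\Ft_iK^\lambda, \label{rel-K}\\
[\Ft_j,E_i]_j=\delta_{ij}\frac{1-K_i^2}{q_i-q_i^{-1}}. \label{rel-EF}
\end{gather}
The following is a standard restatement of the existence of the coproduct.

\begin{lemma}
\label{lem-sum}
If $(x_i)$ and $(y_i)$ are Serre families of weights $(\alpha_i)$ and $y_jx_i=q^{(\alpha_i,\alpha_j)}x_iy_j$ for all $i,j$, then $(x_i+y_i)$ is a Serre family.
\end{lemma}

\begin{proof}
The algebra defined by these relations is spanned by the image of $U^+\otimes U^+$. By the triangular decomposition it therefore embeds into $U\otimes U$ via $x_i\mapsto E_i\otimes 1$ and $y_i\mapsto K_i\otimes E_i$. The image of $x_i+y_i$ is $\Delta(E_i)$.
\end{proof}

By a theorem of Joseph and Letzter~\cite{JL94}, the subalgebra $F_l(U)=\{u \mid \dim\ad(U)u<\infty\}$ is given by
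\begin{equation}
\label{JL}
F_l(U)=\bigoplus_{\lambda\in P^+}\ad(U)K^{-2\lambda}.
\end{equation}

\subsection{Verma modules and the center}
\label{sub-center}

Let $T\subset T'$ be the group algebras of $P\subset\frac12P$ over $k$, with basis $t^\mu$. We view their elements as functions on $P$ by setting
$$
t^\mu(\lambda)=q^{-2(\mu,\lambda+\rho)}.
$$
By independence of characters, an element of $T'$ that vanishes on $P^+$ is zero. Let $W$ act on $T$ by $(wp)(\lambda)=p(w^{-1}\lambda)$. After rescaling the basis this is the usual action on $k[P]$, so $T$ is a free $T^W$-module of rank $|W|$ by~\cite{Ste75}.

For $\lambda\in P$ let $M_\lambda$ be the Verma module of \emph{lowest} weight $\lambda+\rho$. When all $M_\lambda$ are identified with $U^+$, the matrix entries of a fixed $u\in U$ become functions of $\lambda$ belonging to $T'$. If $u$ annihilates all $M_\lambda$, then it annihilates all finite-dimensional modules, and so $u=0$ \cite[5.11]{Jan96}.

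A central element $z\in Z$ acts on $M_\lambda$ by a scalar $\vartheta(z)(\lambda)$. The Harish-Chandra theorem \cite[Chapter 6]{Jan96}, \cite[Section 7.1]{Jos95} states that
$$
\vartheta\colon Z\longrightarrow T^W
$$
is an isomorphism. Tensor products over $Z$ are taken with respect to $\vartheta$.

\begin{lemma}
\label{lem-verma}
For $\lambda\in P^+$, the module $M_\lambda$ is simple and embeds into each $M_{s_i\lambda}$.
\end{lemma}

\begin{proof}
A nonzero proper submodule would have a lowest weight $\lambda+\beta+\rho$ with $0\ne\beta\in Q^+$. Comparing central characters gives $\lambda+\beta\in W\lambda$, which is impossible for dominant $\lambda$. Applying $E_i^{\langle\lambda,\alpha_i^\vee\rangle}$ to the generator of $M_{s_i\lambda}$ gives a nonzero vector of weight $\lambda+\rho$ killed by all $F_j$.
\end{proof}

\subsection{Quantized coordinate rings}

Let $\Oc=\Oc_q[G]$ be the Hopf algebra of matrix elements $c_{\xi,v}(u)=\xi(uv)$ of finite-dimensional $U$-modules, with $c_{\xi,v}c_{\xi',v'}=c_{\xi\otimes\xi',v\otimes v'}$. It is a domain~\cite[Section 9.1]{Jos95}, and it has the Peter--Weyl decomposition $\Oc=\bigoplus_V V^*\otimes V$ over the simple modules $V$. Let $y\mapsto y^*$ be the Hopf automorphism of $U$ induced by the diagram automorphism $i\mapsto i^*$. The formula
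$$
(x\la\phi\ra y)(u)=\phi(y^*ux)
$$
defines commuting left and right module algebra structures on $\Oc$. They give a bigrading, in which $\phi\in\Oc_{\mu,\nu}$ means that $\phi\ra K^\lambda=q^{(\lambda,\mu)}\phi$ and $K^\lambda\la\phi=q^{(\lambda,\nu)}\phi$.

Let $V_i$ be the simple module of lowest weight $-\omega_i$, and so of highest weight $\omega_i^*$. Choose a weight basis $v_1,\dots,v_n$ with $v_1$ highest and $v_n$ lowest, and let $\xi_1,\dots,\xi_n$ be the dual basis. With $S$ the antipode, define the \emph{corner minors} $a_i,b_i$ and their product by
$$
a_i=S(c_{\xi_n,v_1})\in\Oc_{-\omega_i,\omega_i},\qquad b_i=c_{\xi_1,v_n}\in\Oc_{\omega_i,-\omega_i},\qquad d_i=a_ib_i .
$$
It is immediate that, for both the left and the right action,
\begin{equation}
\label{kill}
\text{all $E_j$ kill $a_i$ and all $F_j$ kill $b_i$;}\qquad \text{for $j\ne i$, also $F_j$ kills $a_i$ and $E_j$ kills $b_i$.}
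\end{equation}

On a tensor product of finite-dimensional modules there is an operator $R$ satisfying $R\Delta(u)=\Delta^{op}(u)R$, of the form $R=(1+\sum_{\beta>0}\Theta_\beta)\,q^{-(\mathrm{wt},\mathrm{wt})}$ with $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$ \cite[Chapter 7]{Jan96}. Evaluate $a_i\otimes\phi$ and $\phi\otimes b_i$ on this identity. By~\eqref{kill} the $\Theta_\beta$ do not contribute, and we obtain the well-known relations
\begin{equation}
\label{normal}
y\phi=q^{-(\omega_i,\mu+\nu)}\phi y\qquad\text{for } y\in\{a_i,b_i\},\quad \phi\in\Oc_{\mu,\nu}.
\end{equation}
In particular, the corner minors commute with one another. For $\lambda\in P^+$ we have
\begin{equation}
\label{lines}
\begin{aligned}
\{\phi\in\Oc_{-\lambda,\lambda}\mid \phi\ra E_j=0\text{ for all }j\}&=ka^\lambda,\\
\{\phi\in\Oc_{\lambda,-\lambda}\mid \phi\ra F_j=0\text{ for all }j\}&=kb^\lambda,
\end{aligned}
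\end{equation}
since the left-hand sides are one-dimensional by the Peter--Weyl decomposition.

\begin{notation}
By~\eqref{normal} we may form the bigraded localizations
$$
B=\Oc[a_1^{-1},\dots,a_r^{-1}]=\Oc_q[G^{w_0}],\qquad A=B[b_1^{-1},\dots,b_r^{-1}]=\Oc_q[G^{w_0,w_0}].
$$
The coordinate rings of the reduced cells are
$$
B^H=\bigoplus_\mu B_{\mu,0}=\Oc_q[G^{w_0}/H],\qquad A^H=\bigoplus_\mu A_{\mu,0}=\Oc_q[G^{w_0,w_0}/H].
$$
The \emph{weight} of an element of $A_{\mu,\nu}$ is $\mu$. Finally, $A'=\Oc'_q[G^{w_0,w_0}/H]$ is obtained from $A^H$ by adjoining commuting square roots of the $d_i$, subject to
\begin{equation}
\label{d-rel}
d^\lambda x=q^{-2(\lambda,\mu)}xd^\lambda\qquad\text{for }\lambda\in\tfrac12P,\quad x\in A_{\mu,0}.
\end{equation}
It is free of rank $2^r$ over $A^H$. The elements $d^\lambda$ and $t^\lambda$ are given weight zero.
\end{notation}

\section{Inner derivations}
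\label{sect-inner}

Consider the three families of operators $\partial$ on $\Oc$ listed below, where $\phi\in\Oc_{\mu,\nu}$.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c||c|c|c|c|c}
\partial & \partial(\phi) & \text{bidegree of }\partial & \sigma(\phi) & y & \tau\\ \hline
\partial^e_i & \phi\ra\Ft_i & (\alpha_i,0) & q^{(\alpha_i,\mu)}\phi & a_i & q_i^{-1}\\
\partial^f_i & \phi\ra E_i & (-\alpha_i,0) & q^{(\alpha_i,\mu)}\phi & b_i & q_i\\
\partial^g_i & E_i\la\phi & (0,\alpha_i) & q^{(\alpha_i,\nu)}\phi & b_i & q_i^{-1}
\end{array}
$$
In each row we have $\partial(\phi\psi)=\partial(\phi)\psi+\sigma(\phi)\partial(\psi)$ and $\sigma(y)=\tau y$. To each row we attach the logarithmic derivative $(1-\tau^2)^{-1}\partial(y)y^{-1}$, that is,
$$
e_i=\frac{\partial_i^e(a_i)\,a_i^{-1}}{1-q_i^{-2}}\in A_{\alpha_i,0},\qquad
f_i=\frac{\partial_i^f(b_i)\,b_i^{-1}}{1-q_i^{2}}\in A_{-\alpha_i,0},\qquad
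g_i=\frac{\partial_i^g(b_i)\,b_i^{-1}}{1-q_i^{-2}}\in A_{0,\alpha_i}.
$$

\begin{prop}
\label{prop-inner}
For $\phi\in\Oc_{\mu,\nu}$ one has
\begin{equation}
\label{inner}
\partial_i^e\phi=[e_i,\phi]_i,\qquad \partial_i^f\phi=[f_i,\phi]_i,\qquad \partial_i^g\phi=g_i\phi-q^{(\alpha_i,\nu)}\phi g_i .
\end{equation}
\end{prop}

\begin{proof}
Fix a row of the table and put $p=q^{-(\omega_i,\mu+\nu)}$. By~\eqref{normal}, $y\phi=p\phi y$ and $y\,\partial(\phi)=p\tau\,\partial(\phi)y$. Apply $\partial$ to the first equality and use the second to get
$$
\partial(y)\phi-p\,\sigma(\phi)\partial(y)=p(1-\tau^2)\,\partial(\phi)y .
$$
Now multiply on the right by $p^{-1}y^{-1}$, and note that $p^{-1}\phi y^{-1}=y^{-1}\phi$.
\end{proof}

We use~\eqref{inner} to extend the three families to skew derivations of $A$. For any unit $y$ we have $\partial(y^{-1})=-\sigma(y)^{-1}\partial(y)y^{-1}$. Hence \emph{all three families preserve $B$}, and $\partial(xy^{-1})=\partial(x)y^{-1}$ whenever $\partial(y)=0$.

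\begin{lemma}
\label{lem-values}
For all $i,j$ one has
$$
\partial_j^fe_i=\frac{\delta_{ij}}{q_i-q_i^{-1}},\qquad \partial_j^ge_i=0 .
$$
For $i\ne j$ one has
$$
(\partial_i^e)^{n_{ij}}e_j=(\partial_i^f)^{n_{ij}}f_j=(\partial_i^g)^{n_{ij}}g_j=0 .
$$
\end{lemma}

\begin{proof}
By~\eqref{kill}, in every case the derivation kills the denominator, so it acts on the numerator only. The first formula follows from
$$
a_i\ra K_iF_iE_j=-q_i^{-1}a_i\ra[E_j,F_i]=\delta_{ij}q_i^{-1}a_i ,
$$
and the second from $E_j\la a_i\ra\Ft_i=0$. The remaining three numerators are multiples of
$$
a_j\ra F_jF_i^{n_{ij}},\qquad b_j\ra E_jE_i^{n_{ij}},\qquad E_i^{n_{ij}}E_j\la b_j .
$$
By the Serre relations of $U$, the three monomials lie in $F_iU$, $E_iU$ and $UE_i$ respectively. So these numerators vanish by~\eqref{kill}.
\end{proof}

\begin{lemma}
\label{lem-det}
There are $\gamma_i\in k^\times$ such that $\partial_j^fg_i=\delta_{ij}\gamma_i\,b^{-\alpha_i}$.
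\end{lemma}

\begin{proof}
For $j\ne i$, the derivation $\partial_j^f$ kills both $b_i$ and $b_i'=E_i\la b_i$. For $j=i$, the Leibniz rule and~\eqref{normal} give
$$
\partial_i^f(b_i'b_i^{-1})=D\,b_i^{-2},\qquad\text{where}\quad D=\partial_i^f(b_i')\,b_i-q_i^{-1}b_i'\,\partial_i^f(b_i).
$$
We must show that $D\doteq b^\lambda$ for the dominant weight $\lambda=2\omega_i-\alpha_i$.

Write $v=v_n$, $\xi=\xi_1$ and $\xi'=\xi\circ E_{i^*}$. Then $D$ is the matrix element $c_{\eta,\,E_iv\otimes v}$ of $V_i\otimes V_i$, where $\eta=\xi'\otimes\xi-q_i^{-1}\xi\otimes\xi'\ne0$. From $\xi\circ F_j=0$ and $\xi'\circ F_j=\delta_{ji^*}\xi$ we get $\eta\circ\Delta(F_j)=0$ for all $j$. Thus $D\in kb^\lambda$ by~\eqref{lines}. Moreover, $\eta$ is the highest weight coordinate on a simple quotient $L$ of $V_i\otimes V_i$ with lowest weight $-\lambda$. The weight $-\lambda$ subspace of $V_i\otimes V_i$ is spanned by $E_iv\otimes v$ and $E_i(v\otimes v)$. The second vector vanishes in $L$, because $-2\omega_i$ is not a weight of $L$. So the first does not, and $D\ne0$.
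\end{proof}

\section{Construction of the homomorphism}
\label{sect-hom}

We move $g_i$ into $A^H$ by setting
$$
h_i=\kappa_i\,a^{-\alpha_i}g_i\in A_{\alpha_i,0},\qquad \kappa_i^{-1}=q_i^2(q_i-q_i^{-1})\gamma_i .
$$
Since $\partial^f_j$ kills $a^{-\alpha_i}$, Lemmas~\ref{lem-values} and~\ref{lem-det} give
\begin{equation}
\label{cross}
[f_j,e_i]_j=\frac{\delta_{ij}}{q_i-q_i^{-1}},\qquad [f_j,h_i]_j=\frac{\delta_{ij}\,d^{-\alpha_i}}{q_i-q_i^{-1}} .
\end{equation}
For $x\in A^H$, relations~\eqref{normal} and~\eqref{inner} give
\begin{equation}
\label{h-inner}
[h_i,x]_i=\kappa_i\,a^{-\alpha_i}(g_ix-xg_i)=\kappa_i\,a^{-\alpha_i}\,\partial_i^gx .
\end{equation}

\begin{prop}
\label{prop-hom}
There is an algebra homomorphism $\Phi\colon U\to A'\otimes T'$ such that
\begin{equation}
\label{Phi}
\Phi(K^\lambda)=d^{-\lambda/2}t^{-\lambda/2},\qquad \Phi(\Ft_i)=f_i,\qquad \Phi(E_i)=e_i-h_it^{-\alpha_i}.
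\end{equation}
\end{prop}

\begin{proof}
Relations~\eqref{rel-K} follow from~\eqref{d-rel}, and~\eqref{rel-EF} follows from~\eqref{cross}. By~\eqref{inner} and Lemma~\ref{lem-values}, $(e_i)$ and $(f_i)$ are Serre families. So is $(h_i)$: as $\partial_i^g$ kills every $a^\lambda$, formula~\eqref{h-inner} gives
$$
\bigl([h_i,\,\cdot\,]_i\bigr)^{n_{ij}}(h_j)\doteq a^{-n_{ij}\alpha_i-\alpha_j}\,(\partial_i^g)^{n_{ij}}g_j=0 .
$$
Finally, \eqref{h-inner} and $\partial_j^ge_i=0$ give $h_je_i=q^{(\alpha_i,\alpha_j)}e_ih_j$. Hence $(e_i-h_it^{-\alpha_i})$ is a Serre family by Lemma~\ref{lem-sum}.
\end{proof}

\begin{prop}
\label{prop-image}
One has $\Phi(F_l(U))\subset B^H\otimes T$ and $\Phi(Z)\subset 1\otimes T$.
\end{prop}

\begin{proof}
Suppose that $\Phi(u)\in B^H\otimes T$. By~\eqref{inner} and~\eqref{h-inner},
$$
\Phi\bigl(\ad(\Ft_i)u\bigr)=\partial_i^f\Phi(u),\qquad
\Phi\bigl(\ad(E_i)u\bigr)=\bigl(\partial_i^e-\kappa_it^{-\alpha_i}a^{-\alpha_i}\partial_i^g\bigr)\Phi(u).
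$$
Both elements lie in $B^H\otimes T$, since the derivations preserve $B$. So does $\Phi(\ad(K^\lambda)u)$, by~\eqref{d-rel}. Thus $\Phi^{-1}(B^H\otimes T)$ is $\ad(U)$-stable. It contains $K^{-2\lambda}$ for $\lambda\in P^+$, because $d^\lambda\in\Oc$, and therefore contains $F_l(U)$ by~\eqref{JL}.

A central element $z$ lies in $F_l(U)$, has weight zero, and is killed by all $\ad(\Ft_j)$. So the coefficient $x$ of any $t^\mu$ in $\Phi(z)$ lies in $B_{0,0}$ and is killed by all $\partial_j^f$. Choose $\lambda\in P^+$ with $xa^\lambda\in\Oc$. Then $xa^\lambda\in ka^\lambda$ by~\eqref{lines}, so $x\in k$.
\end{proof}

\section{Verma modules and the kernel}
\label{sect-verma}

\subsection{The vacuum vector}

We need only one vector of Soibelman's module~\cite{Soi91}, and include its construction.

\begin{prop}
\label{prop-vacuum}
There are an $A'$-module $\Fc$ and a nonzero vector $\Omega\in\Fc$ such that $f_i\Omega=0$ for all $i$, and $d^\lambda\Omega=\Omega$ for all $\lambda\in\frac12P$.
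\end{prop}

\begin{proof}
The algebra $\Oc_q[SL_2]$, whose presentation is recalled in~\eqref{sl2}, acts on the space with basis $\ket0,\ket1,\dots$ by
\begin{align*}
x_{11}\ket m&=\ket{m+1}, & x_{12}\ket m&=q^{-m}\ket m,\\
x_{21}\ket m&=-q^{-m-1}\ket m, & x_{22}\ket m&=(1-q^{-2m})\ket{m-1}.
\end{align*}
Restriction to the subalgebra $U_j$ generated by $E_j,F_j,K_j^{\pm1}$ is a homomorphism $\Oc\to\Oc_{q_j}[SL_2]$, so we obtain $\Oc$-modules $\Fc_j$.

Let $v\ne0$ be a vector in a finite-dimensional $U$-module with $F_jv=0$ and $K_jv=q_j^{-m}v$. We claim that in $\Fc_j$
\begin{equation}
\label{step}
c_{\xi,v}\ket0=\gamma\,\xi(E_j^mv)\ket0,\qquad\text{with $\gamma\in k^\times$ independent of $\xi$.}
\end{equation}
Indeed, let $u_1,u_2$ be the standard basis of $k^2$, embed $U_jv$ into $(k^2)^{\otimes m}$ by $v\mapsto u_2^{\otimes m}$, and extend $\xi$ from $U_jv$ to $(k^2)^{\otimes m}$. Then $c_{\xi,v}$ restricts to $\sum\xi(u_{p_1}\otimes\dots\otimes u_{p_m})\,x_{p_12}\cdots x_{p_m2}$. Only $x_{12}^m$ survives on $\ket0$, and $u_1^{\otimes m}\doteq E_j^mv$.

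Choose a reduced word $w_0=s_{j_1}\cdots s_{j_l}$ and put $\Omega=\ket0^{\otimes l}\in\Fc_{j_1}\otimes\dots\otimes\Fc_{j_l}$. For $v\in V_i$ we have $\Delta(c_{\xi,v})=\sum_pc_{\xi,v_p}\otimes c_{\xi_p,v}$. So in computing $c_{\xi,v}\Omega$, formula~\eqref{step} removes the last tensor factor $\Fc_j$ and replaces $v$ by $\gamma E_j^mv\neq0$, provided that $v$ is a weight vector with $F_jv=0$. Start from $v=v_n$. At each stage $v$ has weight $-w\omega_i$ with $\ell(s_jw)>\ell(w)$. Then $w^{-1}\alpha_j>0$, so $-w\omega_i-\alpha_j$ is not a weight of $V_i$ and indeed $F_jv=0$. After $l$ steps we reach a highest weight vector. Thus, for some $\gamma'\in k^\times$,
$$
c_{\xi,v_n}\Omega=\gamma'\,\xi(v_1)\,\Omega\qquad\text{for all }\xi\in V_i^* .
$$
In particular $b_i\Omega\doteq\Omega$ and $(b_i\ra E_i)\Omega=0$. Applying the identity $\sum_pS(c_{\xi_n,v_p})c_{\xi_p,v_n}=1$ to $\Omega$ gives $a_ib_i\Omega=\Omega$.

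By~\eqref{normal}, the corner minors now act on $\Oc\Omega$ diagonalizably with nonzero eigenvalues. So $\Oc\Omega$ is an $A$-module, in which $f_i\Omega=0$. Take $\Fc=A^H\Omega$. For $\lambda\in P$ the element $d^\lambda$ acts on $A_{\mu,0}\Omega$ by $q^{-2(\lambda,\mu)}$. Hence $\Fc$ is the direct sum of these subspaces, and the same formula for $\lambda\in\frac12P$ extends the action to $A'$.
\end{proof}

\begin{cor}
\label{cor-verma}
Let $\lambda\in P^+$, and let each $p\in T'$ act on $\Fc$ by the scalar $p(\lambda)$. Then $\Fc$, viewed as a $U$-module via $\Phi$, contains $M_\lambda$. Moreover, $\Phi(z)=1\otimes\vartheta(z)$ for all $z\in Z$.
\end{cor}

\begin{proof}
By~\eqref{Phi}, the vector $\Omega$ has weight $\lambda+\rho$ and is killed by all $F_i$. It generates a copy of $M_\lambda$, as the latter is simple. By Proposition~\ref{prop-image}, $\Phi(z)=1\otimes p$ with $p\in T$. Acting on $\Omega$ shows that $p$ and $\vartheta(z)$ agree on $P^+$, so they are equal.
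\end{proof}

\subsection{Weyl group symmetry}

Let $u\otimes p\in U\otimes T$ act on $M_\lambda$ as $p(\lambda)u$.

\begin{prop}
\label{prop-faithful}
An element of $U\otimes T$ that annihilates $M_\lambda$ for all $\lambda\in P^+$ vanishes in $U\otimes_ZT$.
\end{prop}

\begin{proof}
Let $J$ be the ideal of all such elements. The matrix entries of any $x\in J$ lie in $T'$ and vanish on $P^+$, so $x$ annihilates $M_\lambda$ for all $\lambda\in P$. For $\lambda\in P^+$, the action of $(1\otimes s_i)x$ on $M_\lambda$ is the restriction of the action of $x$ on $M_{s_i\lambda}\supset M_\lambda$, and is therefore zero. Hence $J$ is stable under $1\otimes W$.

Let $p_1,\dots,p_{|W|}$ be a basis of $T$ over $T^W$. The square matrix $(wp_j)_{w,j}$ has nonzero determinant $\delta\in T$. Otherwise there would be a nontrivial relation $\sum_wc_w\,wp_j=0$ for all $j$, with $c_w\in T$. By $T^W$-linearity $\sum_w c_ww$ would vanish on $T$, contrary to Dedekind's lemma on the independence of automorphisms.

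Now let $x\in J$. The ideal $J$ contains all $z\otimes1-1\otimes\vartheta(z)$, so without changing the image of $x$ in $U\otimes_ZT$ we may assume that $x=\sum_ju_j\otimes p_j$. Then $\sum_ju_j\otimes wp_j\in J$ for every $w$, and Cramer's rule gives $u_j\otimes\delta\in J$ for every $j$. Since $T'$ is a domain, all matrix entries of $u_j$ vanish. So $u_j$ annihilates every $M_\lambda$, and $u_j=0$.
\end{proof}

\section{Main results}
\label{sect-main}

The following contains Theorem 7.1 of~\cite{SS15} together with its extension to the whole quantum group.

\begin{theorem}
\label{thm-main}
With $\Phi$ given by~\eqref{Phi}, the formula $u\otimes p\mapsto\Phi(u)(1\otimes p)$ defines an embedding of algebras
$$
U_q(\g)\otimes_ZT\longrightarrow\Oc'_q[G^{w_0,w_0}/H]\otimes T' .
$$
It restricts to embeddings of algebras
$$
F_l(U)\otimes_ZT\longrightarrow\Oc_q[G^{w_0}/H]\otimes T\qquad\text{and}\qquad U_q(\g)\longrightarrow\Oc'_q[G^{w_0,w_0}/H]\otimes T' .
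$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-hom} the formula defines a homomorphism on $U\otimes T$. By Corollary~\ref{cor-verma}, it factors through $U\otimes_ZT$, and its kernel annihilates $M_\lambda$ for all $\lambda\in P^+$. The induced map is therefore injective by Proposition~\ref{prop-faithful}. As $T$ is free over $Z$, both $F_l(U)\otimes_ZT$ and $U$ are subalgebras of $U\otimes_ZT$. The image of the former lies in $B^H\otimes T$ by Proposition~\ref{prop-image}.
\end{proof}

The equality $\Phi|_Z=\vartheta$ also gives the compatibility with central characters in \cite[Corollary~7.4]{SS15}.

\begin{cor}
\label{cor-chi}
For any character $\chi\colon T'\to k$, the map $\Phi_\chi=(\id\otimes\chi)\circ\Phi$ descends to a homomorphism $U/U\ker(\chi\circ\vartheta)\to\Oc'_q[G^{w_0,w_0}/H]$.
\end{cor}

\begin{remark}
The homomorphism $\Phi$ is the one constructed in~\cite{SS15}, where the copy of $T$ in the source is denoted by $U_0$. In the notation used there,
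\begin{gather*}
a_i\doteq\Delta^{\omega_i}_{w_0,1},\qquad b_i\doteq\Delta^{\omega_{i^*}}_{1,w_0},\\
\partial_i^ea_i\doteq\Delta^{\omega_i}_{w_0s_i,1},\qquad
\partial_i^fb_i\doteq\Delta^{\omega_{i^*}}_{s_{i^*},w_0},\qquad
\partial_i^gb_i\doteq\Delta^{\omega_{i^*}}_{1,s_iw_0}.
\end{gather*}
So the formulas of \cite[Corollary 6.8 and Lemma 6.11]{SS15} agree with~\eqref{Phi} term by term, up to constants. The constants for $\Ft_i$ coincide, by \cite[Corollary 7.5]{SS15}. Those for $K^{-2\omega_i}$ can be absorbed by rescaling the $t^{\omega_i}$, after which~\eqref{rel-EF} and~\eqref{cross} force the two constants for $E_i$. The rescaling is trivial, because both maps restrict to $\vartheta$ on $Z$. (In the last line of \cite[Corollary 7.5]{SS15}, the first denominator should read $\Delta^{\omega_i}_{w_0,1}$, and $t^{-2\omega_i}$ should read $t^{-\alpha_i}$.)
\end{remark}

\begin{remark}
The introduction of~\cite{SS15} also notes that $\Phi_\chi$ embeds $F_l(U)/F_l(U)\ker(\chi\circ\vartheta)$ into $\Oc_q[G^{w_0}/H]$. This is not needed for Theorem~\ref{thm-main}. Here, as there, it follows from the quantum Duflo theorem~\cite{JL95}, which says that the annihilator in $F_l(U)$ of a Verma module is generated by its intersection with $Z$.

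Indeed, let $\Fc^+\subset\Fc$ be generated from $\Omega$ by the $e_i$ and $h_i$. By~\eqref{cross} it is a $U$-module via any $\Phi_\chi$, graded by $Q^+$ with degree zero part $k\Omega$. The coefficient of $\Omega$ is a functional $\pi$ on $\Fc^+$ with $\pi\circ E_i=0$. On the subalgebra generated by the $\Ft_i$, the map $y\mapsto\pi\circ\Phi_\chi(y)$ does not depend on $\chi$. It is injective, since for $\chi$ given by $\lambda\in P^+$ the module $\Fc^+$ contains the simple Verma module $M_\lambda$. So for every $\chi$, the functional $\pi$ generates a right Verma module annihilated by $\ker\Phi_\chi$. It becomes an ordinary Verma module under the anti-automorphism that fixes $E_i,F_i,K^\lambda$ and inverts $q^{1/N}$, and this anti-automorphism preserves $F_l(U)$ and $Z$.
\end{remark}

\section{Example for $\g=\mathfrak{sl}_2$}
\label{sect-ex}

The algebra $\Oc_q[SL_2]$ is generated by the matrix elements $x_{ij}$ of the two-dimensional representation. With $y$ standing for either $x_{12}$ or $x_{21}$, its defining relations are
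\begin{equation}
\label{sl2}
\begin{gathered}
x_{11}y=qyx_{11},\qquad yx_{22}=qx_{22}y,\qquad x_{12}x_{21}=x_{21}x_{12},\\
x_{11}x_{22}-qx_{12}x_{21}=1=x_{22}x_{11}-q^{-1}x_{12}x_{21}.
\end{gathered}
\end{equation}
Here $a=-qx_{21}$, $b=x_{12}$ and $d=-qx_{12}x_{21}$. The three logarithmic derivatives are
$$
e=\frac{x_{11}x_{21}^{-1}}{q-q^{-1}},\qquad f=\frac{x_{22}x_{12}^{-1}}{1-q^2},\qquad g=\frac{x_{11}x_{12}^{-1}}{1-q^{-2}} .
$$
The element $D$ of Lemma~\ref{lem-det} equals $x_{21}x_{12}-q^{-1}x_{11}x_{22}=-q^{-1}$, whence $\kappa=-q^{-2}$ and $h=ed^{-1}$. Writing $t=t^\omega$ and $K=K^\alpha$, formulas~\eqref{Phi} become
$$
K^{-1}\mapsto dt,\qquad KF\mapsto f,\qquad E\mapsto e\,(1-d^{-1}t^{-2}).
$$
In terms of $\widehat E=(q^{-1}-q)E$ and $\widehat F=(q^{-1}-q)F$, this reads
$$
K^{-1}\mapsto-qx_{12}x_{21}t,\qquad
\widehat F\mapsto-q^2x_{22}x_{21}t,\qquad
\widehat EK^{-1}\mapsto qx_{11}x_{12}t+x_{11}x_{21}^{-1}t^{-1}.
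$$
No inverse of $x_{12}$ occurs, as Proposition~\ref{prop-image} predicts, and these are exactly the formulas of \cite[Section 8]{SS15}.

\end{document}
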